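\documentclass[oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\D}{\mathbb D}

\begin{document}

\centerline{\bf Conformal Estimates for the Third Eigenvalue of the Dirichlet Laplacian}

\vskip 0.3cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\small ABSTRACT}
\vskip 0.1cm
{\small
The disc is conjectured to minimize the third Dirichlet eigenvalue among plane domains of given area. We prove this for all bounded simply connected domains with a rotational symmetry of order at least four. No regularity of the boundary and no closeness to a disc are assumed. The deficit controls the square of the $L^{1,2}$-distance from the conformal mapping $\varphi:\D\to\Omega$ to a linear mapping, with an explicit constant. For symmetries of orders two and three we prove $\lambda_3[\Omega]|\Omega|\ge42$, the conjectured constant being $46.12\ldots$
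}

\section{Introduction}

Let $\Omega\subset\mathbb C$ be a bounded domain of area $|\Omega|$, and let
\[
0<\lambda_1[\Omega]<\lambda_2[\Omega]\le\lambda_3[\Omega]\le\dots
\]
be the eigenvalues of the problem $-\Delta u=\lambda u$, $u|_{\partial\Omega}=0$, counted with multiplicity. Denote by $\D$ the unit disc and by $j_{p,s}$ the $s$-th positive zero of the Bessel function $J_p$. We write
\[
j_0=j_{0,1}=2.4048\ldots,\qquad j=j_{1,1}=3.8317\ldots,
\]
so that $\lambda_1[\D]=j_0^2$ and $\lambda_2[\D]=\lambda_3[\D]=j^2$.

Burenkov, Gol'dshtein and Ukhlov showed that the eigenvalues of a simply connected domain are controlled by the energy of a perturbation of its conformal mapping.

\begin{thm}\cite{BGU}\label{thm:BGU}
Let $\varphi_k:\D\to\Omega_k$, $k=1,2$, be conformal mappings with $\|\varphi_k'\mid L^p(\D)\|\le\tau$ for some $p>2$. Then
\[
|\lambda_n[\Omega_1]-\lambda_n[\Omega_2]|\le B_{p,\tau}\max_k\lambda_n^2[\Omega_k]\;\|\varphi_1'-\varphi_2'\mid L^2(\D)\|.
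\]
\end{thm}

An estimate in the opposite direction, with $\Omega_2$ a disc, amounts to an isoperimetric inequality with a remainder. For the first two eigenvalues the sharp isoperimetric inequalities are those of Faber--Krahn and Hong--Krahn--Szeg\H o:
\[
\lambda_1[\Omega]|\Omega|\ge\pi j_0^2=18.16\ldots,\qquad \lambda_2[\Omega]|\Omega|\ge2\pi j_0^2=36.33\ldots
\]
For the third eigenvalue it is a long-standing conjecture \cite{WK,H} that
\begin{equation}\label{conj}
\lambda_3[\Omega]|\Omega|\ge\pi j^2=46.12\ldots
\end{equation}

The conjecture is supported by computations \cite{O,AF} and by the perturbation analysis of Wolf and Keller \cite{WK}. See also \cite{Be,DZ} on local minimality. The best global bound known to us for simply connected domains is $\lambda_3[\Omega]|\Omega|>12\pi=37.69\ldots$, a case of P\'olya's inequality proved recently by Tang and Wang \cite{TW}.

We say that $\Omega$ has \emph{symmetry of order $m\ge2$} if it is invariant under the rotation by $2\pi/m$ about the origin. If $\Omega$ is simply connected, this rotation has a fixed point in $\Omega$, being a conformal automorphism of finite order. So $0\in\Omega$. For a conformal mapping $\varphi:\D\to\Omega$ with $\varphi(0)=0$ we put
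\[
d[\Omega]=\|\varphi'-\varphi'(0)\mid L^2(\D)\|=\big(|\Omega|-\pi|\varphi'(0)|^2\big)^{1/2}.
\]
This quantity vanishes only for discs.

Our main theorem is the following.

\begin{thm}\label{thm:main}
Let $\Omega$ be a bounded simply connected domain with symmetry of order $m\ge4$. Then
\begin{equation}\label{main}
\frac{\pi j^2}{|\Omega|-\frac1{100}\,d[\Omega]^2}\le\lambda_2[\Omega]\le\lambda_3[\Omega]\le\frac{\pi j^2}{|\Omega|-d[\Omega]^2}\,.
\end{equation}
In particular, inequality \eqref{conj} holds for $\Omega$, with equality only if $\Omega$ is a disc.
\end{thm}

The new part is the lower bound. The upper bound is a classical consequence of conformal transplantation \cite{PS}, and it shows that the exponent $2$ of $d[\Omega]$ is exact. Thus in this class the disc minimizes $\lambda_1$, $\lambda_2$ and $\lambda_3$ simultaneously, and the distance of Theorem \ref{thm:BGU} is in turn controlled by one eigenvalue and the area. We know of no earlier proof of \eqref{conj} for a class of this size containing the disc.

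For $m=2$ the lower bound for $\lambda_2$ is false, as two discs joined by a thin channel show. For the two remaining orders of symmetry a different method gives more than $91$ per cent of the conjectured constant.

\begin{thm}\label{thm:42}
Let $\Omega$ be a bounded simply connected domain with symmetry of order $2$ or $3$. Then $\lambda_3[\Omega]|\Omega|\ge42$.
\end{thm}

We do not prove \eqref{conj} in general, nor for $m=2,3$.

The proof of Theorem \ref{thm:main} (Sections 2 and 3) starts from the weighted problem in $\D$ used in \cite{BGU}. Writing $\varphi'=a_0+\chi$ with $\chi(0)=0$, we split the conformal weight $|\varphi'|^2$ into three terms. The term $|a_0|^2$ gives the problem for the disc. The term $|\chi|^2$ descends under $z\mapsto z^m$ to a weight with subharmonic logarithm, and this gains a factor $m$ in Nehari's form of the Faber--Krahn inequality. The mixed term is absorbed by this gain and by the spectral gaps of the disc.

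The proof of Theorem \ref{thm:42} (Section 4) uses the level lines of $|\bar\partial U/U|$ for a complex eigenfunction $U$. The pair $(U,\bar\partial U)$ solves a Dirac system, and we choose $U$ so that this pair has a zero. That zeros of spinors improve eigenvalue bounds is known from \cite{FLPP}; see also \cite{Z}. Related comparison arguments have been used for the first Dirac and Robin eigenvalues \cite{AQ,DSZ}. Section 5 contains examples and an extension to some domains without symmetry.

\section{The weighted eigenvalue problem}

Functions are complex-valued unless stated otherwise. For $u\in W_0^{1,2}(\D)$ put
\[
E(u)=\iint_\D|\nabla u|^2\,dxdy.
\]
If $\varphi:\D\to\Omega$ is conformal, the numbers $\lambda_n[\Omega]$ are the min-max values of the quotient
\begin{equation}\label{quot}
E(u)\Big/\iint_\D|\varphi'|^2|u|^2\,dxdy,\qquad u\in W_0^{1,2}(\D),
\end{equation}
see \cite[Section 2]{BGU}. In particular, $\lambda_2[\Omega]$ is at least the infimum of \eqref{quot} over the hyperplane
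\[
X=\Big\{u\in W_0^{1,2}(\D):\iint_\D u(z)J_0(j_0|z|)\,dxdy=0\Big\}.
\]

Expand $u=\sum_{n\in\mathbb Z}u_n(r)e^{in\theta}$. Then $E(u)=\sum_nE_n$, where
\[
E_n=2\pi\int_0^1\Big(|u_n'|^2+\frac{n^2}{r^2}|u_n|^2\Big)r\,dr.
\]
Define
\[
\delta_0=1-\frac{j^2}{j_{0,2}^2},\qquad \delta_p=1-\frac{j^2}{j_{p,1}^2}\quad(p\ge1),\qquad Q(u)=\sum_n\delta_{|n|}E_n.
\]
The eigenfunction expansion in the disc gives
\begin{equation}\label{gap}
j^2\iint_\D|u|^2\,dxdy\le E(u)-Q(u),\qquad u\in X.
\end{equation}
We have $\delta_1=0$, and $\delta_p$ increases for $p\ge1$. The tabulated values $j^2<14.682$, $j_{0,2}^2>30.47$, $j_{2,1}^2>26.37$, $j_{3,1}^2>40.70$, $j_{4,1}^2>57.58$, $j_{5,1}^2>76.93$ give
\begin{equation}\label{deltas}
\delta_0>0.518,\quad\delta_2>0.443,\quad\delta_3>0.639,\quad\delta_4>0.745,\quad\delta_5>0.809.
\end{equation}

Let $\omega=e^{2\pi i/m}$, and for $\ell=1,\dots,m$ let
\[
X_\ell=\{u\in X:u(\omega z)=\omega^\ell u(z)\}.
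\]
For $u\in X_\ell$ only the modes $n\equiv\ell\pmod m$ are present. The space $X$ is the direct sum of the spaces $X_\ell$. This sum is orthogonal for $E$ and for every weighted $L^2$-product whose weight is invariant under $z\mapsto\omega z$.

If $\Omega$ has symmetry of order $m$ and $\varphi(0)=0$, then $\varphi(\omega z)=\omega\varphi(z)$ by uniqueness in the Riemann Mapping Theorem. So $\varphi'$ is a power series in $z^m$.

We shall use the following theorem of Nehari \cite{N}; see also \cite{Ba}. If $h$ is smooth and positive on $\overline\D$ and $\log h$ is subharmonic, then
\begin{equation}\label{Nehari}
\iint_\D h|v|^2\,dxdy\le\frac{E(v)}{\pi j_0^2}\iint_\D h\,dxdy,\qquad v\in W_0^{1,2}(\D).
\end{equation}
The inequality extends to $h=|z|^{2a}|g|^2$, where $a\ge0$ and $g\in L^2(\D)$ is holomorphic. To see this, apply it to $(|z|^2+\varepsilon)^a(|g_N|^2+\varepsilon)$, where $g_N$ are the Taylor polynomials of $g$, and use Fatou's lemma.

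\begin{lem}\label{lem:FK}
Let $\chi\in L^2(\D)$ be a power series in $z^m$ with $\chi(0)=0$. Then for $u\in X_\ell$
\[
\iint_\D|\chi|^2|u|^2\,dxdy\le\frac{\|\chi\mid L^2(\D)\|^2}{m\pi j_0^2}\,E(u).
\]
\end{lem}

\begin{proof}
Write $\chi(z)=z^mg(z^m)$ and $|u(z)|=v(z^m)$. By the conformal invariance of the Dirichlet integral, $v\in W_0^{1,2}(\D)$ and $mE(v)=E(|u|)\le E(u)$. Put $h(w)=m^{-2}|w|^{2/m}|g(w)|^2$. The substitution $w=z^m$ gives
\[
\iint_\D|\chi|^2|u|^2=m\iint_\D hv^2,\qquad\iint_\D|\chi|^2=m\iint_\D h.
\]
It remains to apply \eqref{Nehari}.
\end{proof}

\section{The $L^{1,2}$-seminorm estimates from below}

In this section we estimate the mixed term of the conformal weight and prove Theorem \ref{thm:main}. For non-negative integers $k,p,q$ put
\[
\kappa_k(p,q)=\frac{j^4}{4}\cdot\frac{k+1}{k+2}\cdot\frac1{(k+2+p+q)^2}\Big(\frac1{k+2+p}+\frac1{k+2+q}\Big).
\]
This expression is symmetric in $p,q$ and decreasing in each of them.

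\begin{lem}\label{lem:HS}
For $u\in W_0^{1,2}(\D)$, $n\in\mathbb Z$ and $k\in\mathbb N$
\[
(k+1)j^4\,\Big|2\pi\int_0^1u_n\overline{u_{n+k}}\,r^{k+1}dr\Big|^2\le\kappa_k(|n|,|n+k|)\,E_nE_{n+k}.
\]
\end{lem}

\begin{proof}
Let $p=|n|$ and $q=|n+k|$. Let $G_p$ be the inverse of the Dirichlet Laplacian on the $p$-th angular mode, acting in $L^2((0,1),r\,dr)$. Its kernel is symmetric, and for $r\le s$
\[
G_p(r,s)=\frac{r^p(s^{-p}-s^p)}{2p}\quad(p\ge1),\qquad G_0(r,s)=-\log s.
\]
The modulus in the statement is at most $\|G_q^{1/2}r^kG_p^{1/2}\|\,(E_nE_{n+k})^{1/2}$. We bound the operator norm by the Hilbert--Schmidt norm. For $p,q\ge1$ the square of the latter is
\begin{multline*}
2\int_0^1\!\!\int_0^sG_p(r,s)G_q(r,s)(rs)^{k+1}dr\,ds\\
=\frac1{2pq(k+2+p+q)}\int_0^1s^{2k+3}(1-s^{2p})(1-s^{2q})\,ds=\frac{\kappa_k(p,q)}{(k+1)j^4}.
\end{multline*}
The computation is valid for real $p,q>0$, so the case $pq=0$ follows by passing to the limit.
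\end{proof}

\begin{lem}\label{lem:sum}
Let $m\ge4$, let $k$ be a positive multiple of $m$, and let $1\le\ell\le m$. Then
\[
\sum_{n\equiv\ell\ ({\rm mod}\ m)}\frac{\kappa_k(|n|,|n+k|)}{\delta_{|n|}+\delta_{|n+k|}}<0.354.
\]
\end{lem}

\begin{proof}
Since $j^4/4<53.891$, we have
\begin{gather*}
\kappa_4(0,4)<0.1198,\qquad\kappa_4(1,3)<0.1141,\qquad\kappa_4(1,5)<0.0730,\\
\kappa_4(2,6)<0.0478,\qquad\kappa_4(3,7)<0.0330,\qquad\kappa_4(4,8)<0.0238.
\end{gather*}
For each term let $p\le q$ be the numbers $|n|$, $|n+k|$ in increasing order. If $-k<n\le0$, then $p+q=k$. For the other values of $n$ we have $q=p+k$, and $p$ runs through the two progressions
\begin{equation}\label{prog}
\ell+mi,\qquad m-\ell+mi,\qquad i=0,1,2,\dots
\end{equation}
We divide the terms into three groups and use \eqref{deltas}.

(i) \emph{The terms with $-k<n\le0$.} Their number is $k/m\le k/4$. The denominator exceeds $1.263$ if $p=0$ and exceeds $0.639$ if $p\ge1$. In the second case $\kappa_k(p,k-p)\le\kappa_k(1,k-1)$ by the convexity of $1/t$. For $p=0,1$ the expression
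\[
\frac k4\,\kappa_k(p,k-p)=\frac{j^4k}{64(k+1)(k+2)}\Big(\frac1{k+2+p}+\frac1{2k+2-p}\Big)
\]
decreases in $k\ge4$. Hence this group contributes at most
\[
\max\Big\{\frac{0.1198}{1.263},\frac{0.1141}{0.639}\Big\}<0.179.
\]

(ii) \emph{The two terms with $i=0$ in \eqref{prog}.} For $p\le4$ the factor $(k+1)(k+2)^{-1}(k+1+p)^{-2}$ decreases in $k\ge4$, and hence so does $\kappa_k(p,p+k)$. The two values of $p$ add up to $m\ge4$. So either one is $0$ and the other is at least $4$, or one is $1$ and the other is at least $3$, or both are at least $2$. This group contributes at most
\[
\max\Big\{\frac{0.1198}{1.263}+\frac{0.0238}{1.554},\ \frac{0.0730}{0.809}+\frac{0.0330}{1.448},\ \frac{2\cdot0.0478}{1.252}\Big\}<0.114.
\]

(iii) \emph{The terms with $i\ge1$ in \eqref{prog}.} For each $i$ the smaller value of $p$ is at least $4i$ and the larger is at least $4i+2$. All denominators exceed $1.554$. With $y=p+\frac72$ we have
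\[
\kappa_k(p,p+k)\le\frac{j^4}{16(p+5)^2}\Big(\frac1{p+6}+\frac1{p+10}\Big)\le\frac{j^4}{8(p+5)^2(p+7)}\le\frac{j^4}{8y(y+2)(y+4)}.
\]
The sum of the last expression over $p=4,6,8,\dots$ telescopes to $j^4/2280<0.0946$. So this group contributes less than $0.061$.

The three bounds add up to $0.354$.
\end{proof}

The next estimate does not require the weight to come from a univalent mapping.

\begin{thm}\label{thm:weight}
Let $m\ge4$, and let $\psi=a_0+\chi\in L^2(\D)$ be a power series in $z^m$ with $a_0=\psi(0)$. Then for all $u\in X$
\[
\pi j^2\iint_\D|\psi|^2|u|^2\,dxdy\le\Big(\|\psi\mid L^2(\D)\|^2-\frac1{100}\|\chi\mid L^2(\D)\|^2\Big)E(u).
\]
\end{thm}

\begin{proof}
By orthogonality we may assume that $u\in X_\ell$. Below $k$ runs over the positive multiples of $m$, and $E=E(u)$, $Q=Q(u)$. Write $\chi=\sum_ka_kz^k$ and
\[
b^2=\frac1\pi\|\chi\mid L^2(\D)\|^2=\sum_k\frac{|a_k|^2}{k+1}.
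\]
Consider the moments
\[
M_k=\iint_\D z^k|u|^2\,dxdy=2\pi\sum_n\int_0^1u_n\overline{u_{n+k}}\,r^{k+1}dr.
\]
By Lemma \ref{lem:HS}, the Cauchy--Schwarz inequality and Lemma \ref{lem:sum},
\[
(k+1)j^4|M_k|^2\le0.354\sum_n(\delta_{|n|}+\delta_{|n+k|})E_nE_{n+k}.
\]
When we sum over $k$, each pair of modes $n<n'$ occurs once, and
\[
\sum_{n<n'}(\delta_{|n|}+\delta_{|n'|})E_nE_{n'}=\sum_n\delta_{|n|}E_n(E-E_n)\le QE.
\]
Therefore
\begin{equation}\label{mixed}
j^2\Big|\iint_\D\chi|u|^2\,dxdy\Big|=j^2\Big|\sum_ka_kM_k\Big|\le b\,(0.354\,QE)^{1/2}.
\end{equation}

Now expand $|\psi|^2=|a_0|^2+2\operatorname{Re}(\bar a_0\chi)+|\chi|^2$ and apply \eqref{gap}, \eqref{mixed} and Lemma \ref{lem:FK} to the three terms. Since $j^2/(mj_0^2)<0.635$ for $m\ge4$, we obtain
\begin{align*}
j^2\iint_\D|\psi|^2|u|^2\,dxdy&\le|a_0|^2(E-Q)+2|a_0|b\,(0.354\,QE)^{1/2}+0.635\,b^2E\\
&\le\big(|a_0|^2+0.989\,b^2\big)E.
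\end{align*}
This proves the theorem, because $\|\psi\mid L^2(\D)\|^2=\pi(|a_0|^2+b^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound is Theorem \ref{thm:weight} with $\psi=\varphi'$, since $X$ has codimension one and $\|\varphi'\mid L^2(\D)\|^2=|\Omega|$.

For the upper bound take the functions $J_0(j_0r)$ and $J_1(jr)e^{\pm i\theta}$. By symmetry they are mutually orthogonal for both forms in \eqref{quot}. Their moduli are radial, and the mean of $|\varphi'|^2$ over each circle $|z|=r$ is at least $|\varphi'(0)|^2$. So on their span the quotient \eqref{quot} is at most $j^2/|\varphi'(0)|^2$, which is the right-hand side of \eqref{main}.
\end{proof}

\section{Symmetries of orders two and three}

\begin{defn}
A bounded simply connected domain is called \emph{piecewise analytic} if its boundary consists of finitely many analytic arcs meeting at interior angles in $(0,2\pi]$. Slits are allowed.
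\end{defn}

For such a domain, a conformal mapping $\varphi:\D\to\Omega$ satisfies $|\varphi'(z)|\le C(1-|z|)^{\varepsilon-1}$ for some $\varepsilon>0$ \cite[Chapter 3]{P}. If $u$ is an eigenfunction in $\Omega$, we write $\tilde u=u\circ\varphi$. This function is bounded and is the Green potential in $\D$ of $\lambda|\varphi'|^2\tilde u$. The Green potential of a function of size $O((1-|z|)^{a-2})$ is $O((1-|z|)^a)$ for $0<a<1$, and it belongs to $C^1(\overline\D)$ for $a>1$. Finitely many applications of this estimate give $\tilde u\in C^1(\overline\D)$.

By the Faber--Krahn inequality, each nodal domain of a real eigenfunction with eigenvalue $\lambda$ has area at least $\pi j_0^2/\lambda>18/\lambda$. So there are at most two nodal domains when $\lambda|\Omega|\le42$.

\begin{lem}\label{lem:nodal}
Let $\Omega$ be piecewise analytic, and let $u$ be a real eigenfunction whose eigenvalue satisfies $\lambda|\Omega|\le42$. Then $\nabla u\ne0$ at the zeros of $u$ in $\Omega$, these zeros form at most one curve, and $\partial_r\tilde u$ has at most two zeros on $\partial\D$.
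\end{lem}

\begin{proof}
At least four sectors of alternating signs meet at a critical zero. By the Jordan curve theorem this gives at least three nodal domains, which is impossible. Hence the nodal set of $\tilde u$ is a closed one-dimensional submanifold of $\D$. Each of its components separates $\D$, so there is at most one.

If this component is not a closed curve, the cluster set of each of its two ends is a connected subset of $\partial\D$ on which $\partial_r\tilde u=0$. By uniqueness for the Cauchy problem on an analytic arc, each cluster set is a point. Near any point of $\partial\D$ outside the closure of the nodal set, one of the functions $\pm\tilde u$ is positive and superharmonic. There $\partial_r\tilde u\ne0$ by Hopf's lemma.
\end{proof}

The following proposition is the main step. It uses no symmetry.

\begin{prop}\label{prop:degree}
Let $\Omega$ be piecewise analytic, and let $U$ be a complex eigenfunction with eigenvalue $\lambda$. Suppose that $\partial_r\tilde U$ has no zeros on $\partial\D$ and has winding number $N\ne0$ there. Then $\lambda|\Omega|>42$.
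\end{prop}

\begin{proof}
After a dilation $\lambda=1$. Suppose that $|\Omega|\le42$. We denote the variable in $\Omega$ by $w$.

\emph{Step 1. Choice of the eigenfunction.} Since $N\ne0$, the functions $\operatorname{Re}U$ and $\operatorname{Im}U$ are linearly independent. By Lemma \ref{lem:nodal}, applied to their real linear combinations, the differential of $U$ is invertible at every zero of $U$ in $\Omega$. There are no such zeros near $\partial\Omega$. So there are finitely many, and their indices add up to $N$.

Replacing $U$ by $\overline U$ if necessary, assume that $N\ge1$. Choose a zero $p$ of index $+1$ and compose $U$ with the inverse of its differential at $p$. This is a real-linear mapping that preserves orientation, so the equation and $N$ are unchanged. Now $U(p)=\bar\partial U(p)=0$. Put $V=-2\bar\partial U$. Then
\begin{equation}\label{Dirac}
2\bar\partial U=-V,\qquad2\partial V=U,
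\end{equation}
and the finite set $Z$ of common zeros of $U$ and $V$ is not empty.

\emph{Step 2. Winding numbers on level lines.} Let $s=\arctan(|V|/|U|)\in[0,\pi/2]$. Near $q\in Z$, system \eqref{Dirac} gives
\begin{equation}\label{local}
U=a(w-q)+O(|w-q|^2),\qquad V=c\,\overline{(w-q)}+O(|w-q|^2),\qquad a\ne0.
\end{equation}
So $s$ extends continuously to $q$, with $s(q)=\arctan|c/a|$.

We have $V\circ\varphi=-2\bar\partial\tilde U/\overline{\varphi'}$ in $\D$, and $2\bar\partial\tilde U=z\,\partial_r\tilde U\ne0$ on $\partial\D$. Hence $V$ has winding number $N+1$ along the images of the circles $|z|=r$ with $r$ close to $1$. Moreover $|U/V|\circ\varphi\le C(1-|z|)|\varphi'|\to0$, so $s\to\pi/2$ at $\partial\Omega$.

By Sard's theorem almost every $\tau\in(0,\pi/2)$ is a regular value of $s$ outside $s(Z)$. For such $\tau$ the set $\Sigma=\{s<\tau\}$ is relatively compact in $\Omega$. Its boundary $\Gamma$ is smooth, and we orient it positively. The zeros of $U$ in $\Sigma$ are the points of $Z\cap\Sigma$, each of index $+1$. The zeros of $V$ outside $\Sigma$ are the points of $Z\setminus\Sigma$. At these points $c\ne0$ in \eqref{local}, so each has index $-1$. Therefore
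\begin{equation}\label{wind}
\frac1{2\pi}\int_\Gamma d(\arg U+\arg V)=\#(Z\cap\Sigma)+N+1+\#(Z\setminus\Sigma)\ge3.
\end{equation}
In particular $\Gamma$ is not empty.

\emph{Step 3. A differential inequality.} Let $\nu$ be the outer unit normal to $\Sigma$, regarded as a complex number, and let $\partial_T$ be the derivative in the direction $i\nu$. Then $2\nu\partial=\partial_\nu-i\partial_T$ and $2\bar\nu\bar\partial=\partial_\nu+i\partial_T$. We apply these operators to $\log V$ and $\log U$ respectively and take real parts. By \eqref{Dirac},
\[
\partial_\nu\log\frac{|V|}{|U|}+\partial_T(\arg U+\arg V)=\operatorname{Re}\Big(\nu\frac UV+\bar\nu\frac VU\Big)\le\cot\tau+\tan\tau.
\]
Multiply by $\sin\tau\cos\tau$ and integrate over $\Gamma$. If $L$ is the length of $\Gamma$, then \eqref{wind} gives
\[
0<\int_\Gamma|\nabla s|\le L-3\pi\sin2\tau.
\]
Let $\mu(\tau)=|\{s<\tau\}|$. By the coarea formula and the Cauchy--Schwarz inequality, for almost all $\tau$
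\begin{equation}\label{ODE}
\mu'(\tau)\ge\int_\Gamma\frac1{|\nabla s|}\ge\frac{L^2}{L-3\pi\sin2\tau}.
\end{equation}

\emph{Step 4. Integration.} The right-hand side of \eqref{ODE} is at least $12\pi\sin2\tau$. As $\mu$ is non-decreasing, $\mu(\tau)\ge12\pi\sin^2\tau$. Put
\[
R(x)=\big(\mu(\pi/2-x)/\pi\big)^{1/2},\qquad x_0=\arctan(1/\sqrt2)=0.6154\ldots
\]
Then $R$ is non-increasing, and
\begin{equation}\label{R8}
R(x)\ge\sqrt8\ge3\sin2x,\qquad0\le x\le x_0.
\end{equation}
The isoperimetric inequality gives $L\ge2\pi R$. The right-hand side of \eqref{ODE} increases in $L$ for $L\ge6\pi\sin2\tau$. By \eqref{R8} we may therefore replace $L$ by $2\pi R$, which yields
\[
-R'(x)\ge\Big(1-\frac{3\sin2x}{2R(x)}\Big)^{-1}\quad\text{for almost all }x\in(0,x_0).
\]
If $R(x)\le\rho$ and $x<x+t\le x_0$, then Jensen's inequality gives
\[
R(x+t)\le\rho-t^2\Big(t-\frac{3\,(\cos2x-\cos(2x+2t))}{4\rho}\Big)^{-1}.
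\]
Starting from $R(0)\le\sqrt{42/\pi}<3.657$, we obtain successively
\[
R(0.2)<3.440,\qquad R(0.4)<3.176,\qquad R(0.615)<2.820<\sqrt8.
\]
This contradicts \eqref{R8}.
\end{proof}

Next we exclude invariant eigenfunctions other than the first.

\begin{lem}\label{lem:inv}
Let $\Omega$ be bounded by an analytic Jordan curve and have symmetry of order $m\in\{2,3\}$. If a real eigenfunction $u$ with eigenvalue $\lambda$ changes sign and is invariant under the rotation, then $\lambda|\Omega|>42$.
\end{lem}

\begin{proof}
Let $\lambda=1$, put $a=\pi j_0^2$ and suppose that $|\Omega|\le42<3a$. Then $u$ has exactly two nodal domains $D_1,D_2$. Both are invariant, and $a\le|D_i|<2a$.

Call a Jordan curve surrounding $0$ a loop. Every connected invariant open set contains a loop. Indeed, join a point $w\ne0$ of the set to $\omega w$ by a polygonal path avoiding $0$. The rotated copies of this path form a closed polygon whose winding number is $1$ modulo $m$, and such a polygon contains a loop. Disjoint loops are nested and the sets $D_i$ are connected. So we can number them in such a way that $D_1$ lies inside every loop contained in $D_2$.

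Let $v=|u|$ in $D_2$, let $t>0$ be a regular value of $v$, and put $W=\{v>t\}$. We claim that the length of $\partial W$ is at least $(8\pi|W|)^{1/2}$. If no component of $W$ is invariant, the components split into $m$ congruent families, because $m$ is prime. The claim then follows from the isoperimetric inequality for each family. Otherwise $W$ contains a loop, so $D_1$ lies in a bounded component $F$ of $\mathbb C\setminus\overline W$. Applying the isoperimetric inequality to $F$ and to $F\cup\overline W$, we see that the length of $\partial W$ is at least
\[
(4\pi a)^{1/2}+\big(4\pi(a+|W|)\big)^{1/2}\ge\big(4\pi(2a+|W|)\big)^{1/2}\ge(8\pi|W|)^{1/2}.
\]

By the claim, the usual coarea argument gives $\iint|\nabla v|^2\ge2\iint|\nabla v^*|^2$ for the Schwarz rearrangement $v^*$. Hence $1=\lambda_1[D_2]\ge2a/|D_2|$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:42}]
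The domains $\varphi(r\D)$ have the same symmetry as $\Omega$, and their areas and eigenvalues converge to those of $\Omega$ as $r\to1$. So it suffices to reach a contradiction when $\partial\Omega$ is an analytic Jordan curve and $\lambda_3[\Omega]|\Omega|\le42$. By Lemma \ref{lem:inv}, the eigenspaces of $\lambda_2[\Omega]$ and $\lambda_3[\Omega]$ then contain no nonzero invariant functions.

Let $m=3$. Then there is a second eigenfunction $U$ with $\tilde U(\omega z)=\omega\tilde U(z)$. Zeros of $\partial_r\tilde U$ on $\partial\D$ would come in triples, so there are none by Lemma \ref{lem:nodal}. The winding number is $1$ modulo $3$. This contradicts Proposition \ref{prop:degree}.

Let $m=2$. Now $\lambda_2[\Omega]$ and $\lambda=\lambda_3[\Omega]$ are the first two eigenvalues on odd functions. We shall make them coincide by cutting $\Omega$, without changing $\lambda$ or the area.

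Let $u$ be a real odd eigenfunction for $\lambda$. Its nodal curve passes through $0$. It is not closed, since $u$ changes sign near $\partial\Omega$. The function $u$ extends analytically across $\partial\Omega$, and nodal curves through a point meet at equal angles. So the nodal curve is an analytic arc $\gamma:[-1,1]\to\overline\Omega$ meeting $\partial\Omega$ at nonzero angles, and we may assume that $\gamma(-\sigma)=-\gamma(\sigma)$. Put
\[
\Omega_t=\Omega\setminus\{\gamma(\sigma):1-t\le|\sigma|\le1\},\qquad0\le t\le1,
\]
and let $\alpha_1(t)\le\alpha_2(t)$ be the first two Dirichlet eigenvalues of $\Omega_t$ on odd functions.

The functions $\alpha_i$ are non-decreasing. They are also continuous. Indeed, by \v Sver\'ak's theorem \cite{S,H}, Hausdorff convergence of connected complements implies convergence of the Dirichlet resolvents for uniformly bounded plane open sets. The function $u$ is an eigenfunction of every $\Omega_t$, and $\alpha_2(0)=\lambda$. Hence $\alpha_2(t)=\lambda$ as long as $\alpha_1(t)<\lambda$. The set $\Omega_1$ consists of the two nodal domains of $u$, which are interchanged by the symmetry. So $\alpha_1(1)=\lambda<\alpha_2(1)$.

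Let $t_*$ be the least $t$ with $\alpha_1(t)=\lambda$. Then $\alpha_2(t_*)=\lambda$, and consequently $t_*<1$. The domain $\Omega_{t_*}$ is simply connected, piecewise analytic and symmetric, and it has area $|\Omega|$. It has two linearly independent real odd eigenfunctions $f,g$ with eigenvalue $\lambda$.

Put $U=f+ig$ and pull it back by an odd conformal mapping of $\D$ onto $\Omega_{t_*}$. If $\partial_r\tilde U$ vanished at $z_0\in\partial\D$, it would also vanish at $-z_0$. The radial derivative of a suitable real combination of $\tilde f$ and $\tilde g$ would then have a third zero, contrary to Lemma \ref{lem:nodal}. So $\partial_r\tilde U$ has no zeros on $\partial\D$. Being odd, it has an odd winding number. This again contradicts Proposition \ref{prop:degree}.
\end{proof}

\section{Quasidiscs and domains without symmetry}

The constants in Theorem \ref{thm:main} depend neither on the integrability exponent of $\varphi'$ nor on a coefficient of quasiconformality. So \eqref{conj} holds strictly for the von Koch snowflake, where $m=6$. It also holds strictly for the quasidiscs bounded by the Julia sets of $z^m+c$ with $m\ge4$ and small $c\ne0$. Domains with cusps, slits or thin channels are included as well.

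The remainder in \eqref{main} allows us to perturb the symmetry by an explicit amount.

\begin{thm}
Let $\varphi$ be a conformal mapping of $\D$ onto a bounded domain $\Omega$, with $\varphi'=\sum_{k\ge0}a_kz^k$. For some $m\ge4$ put $\psi=\sum_{m\mid k}a_kz^k$, and suppose that
\[
\|\varphi'-\psi\mid L^2(\D)\|\le\frac{\|\psi-a_0\mid L^2(\D)\|^2}{320\,|\Omega|^{1/2}}.
\]
Then $\lambda_2[\Omega]|\Omega|\ge\pi j^2$. In particular, inequality \eqref{conj} holds for $\Omega$.
\end{thm}

\begin{proof}
Put $d=\|\psi-a_0\mid L^2(\D)\|$ and $\varepsilon=\|\varphi'-\psi\mid L^2(\D)\|$. Let $u\in X$ with $E(u)=1$. We apply Theorem \ref{thm:weight} to $\psi$ and inequality \eqref{Nehari} to $h=|\varphi'-\psi|^2$. Since $\|\psi\mid L^2(\D)\|^2\le|\Omega|$ and $j/j_0<1.6$, the triangle inequality gives
\[
\sqrt\pi\,j\,\|\varphi'u\mid L^2(\D)\|\le\Big(|\Omega|-\frac{d^2}{100}\Big)^{1/2}+1.6\,\varepsilon\le|\Omega|^{1/2}-\frac{d^2}{200|\Omega|^{1/2}}+1.6\,\varepsilon\le|\Omega|^{1/2}.
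\]
So the quotient \eqref{quot} is at least $\pi j^2/|\Omega|$ on the hyperplane $X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AQ} H.~Ammari, J.~Qiu, On the Dirac Faber--Krahn conjecture, arXiv:2610.08665.

\bibitem{AF} P.~R.~S.~Antunes, P.~Freitas, Numerical optimization of low eigenvalues of the Dirichlet and Neumann Laplacians, J. Optim. Theory Appl. 154 (2012), 235--257.

\bibitem{Ba} C.~Bandle, Isoperimetric Inequalities and Applications, Pitman, 1980.

\bibitem{Be} A.~Berger, The eigenvalues of the Laplacian with Dirichlet boundary condition in $\mathbb R^2$ are almost never minimized by disks, Ann. Global Anal. Geom. 47 (2015), 285--304.

\bibitem{BGU} V.~I.~Burenkov, V.~Gol'dshtein, A.~Ukhlov, Conformal spectral stability estimates for the Dirichlet Laplacian, Math. Nachr. 288 (2015), 1822--1833; arXiv:1406.4340.

\bibitem{DSZ} G.~Dai, Y.~Sun, Y.~Zhang, The sharp planar threshold in Bareket's conjecture, arXiv:2612.09325.

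\bibitem{DZ} G.~Dai, L.~Zhao, Local minimizers of higher Dirichlet eigenvalues, arXiv:2611.38627.

\bibitem{FLPP} D.~Ferus, K.~Leschke, F.~Pedit, U.~Pinkall, Quaternionic holomorphic geometry: Pl\"ucker formula, Dirac eigenvalue estimates and energy estimates of harmonic 2-tori, Invent. Math. 146 (2001), 507--593.

\bibitem{H} A.~Henrot, Extremum Problems for Eigenvalues of Elliptic Operators, Birkh\"auser, 2006.

\bibitem{N} Z.~Nehari, On the principal frequency of a membrane, Pacific J. Math. 8 (1958), 285--293.

\bibitem{O} \'E.~Oudet, Numerical minimization of eigenmodes of a membrane with respect to the domain, ESAIM Control Optim. Calc. Var. 10 (2004), 315--330.

\bibitem{PS} G.~P\'olya, M.~Schiffer, Convexity of functionals by transplantation, J. Analyse Math. 3 (1954), 245--346.

\bibitem{P} Ch.~Pommerenke, Boundary Behaviour of Conformal Maps, Springer, 1992.

\bibitem{S} V.~\v Sver\'ak, On optimal shape design, J. Math. Pures Appl. 72 (1993), 537--551.

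\bibitem{TW} Q.~Tang, Z.~Wang, Strict Dirichlet P\'olya inequality for simply connected planar domains, arXiv:2610.13139.

\bibitem{WK} S.~A.~Wolf, J.~B.~Keller, Range of the first two eigenvalues of the Laplacian, Proc. Roy. Soc. London Ser. A 447 (1994), 397--412.

\bibitem{Z} Y.~Zhang, Upper bounds for the number of zeros of Dirac eigenspinors on planar domains with infinite mass boundary conditions, arXiv:2611.35629.

\end{thebibliography}

\end{document}
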